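\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\blam{\boldsymbol{\lambda}}

\begin{document}

\begin{abstract}
Let $H(k)$ be the least $s$ such that every large integer satisfying the standard congruence condition is a sum of $s$ $k$-th powers of primes. By running Davenport's method of diminishing ranges with mean values over arbitrary subsets of the circle, we prove that
\[H(6)\leqslant 31,\quad H(7)\leqslant 41,\quad H(8)\leqslant 51,\quad H(9)\leqslant 61,\quad H(10)\leqslant 73.\]
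This improves the bounds $32$, $45$, $57$, $69$ and $81$ of Zhao and of Kumchev and Wooley.
\end{abstract}

\title{The Waring--Goldbach problem for sixth, seventh and higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parskip 6pt

\section{Introduction}

Let $k$ be a positive integer. For a prime $p$ with $p^{j}\parallel k$, put $\nu(p)=j+2$ if $p=2$ and $j>0$, and $\nu(p)=j+1$ otherwise. Let
\[K(k)=\prod_{(p-1)\mid k}p^{\nu(p)}.\]
The Waring--Goldbach problem asks for the least integer $s=H(k)$ such that every sufficiently large $n\equiv s\pmod{K(k)}$ can be written as
\begin{equation}\label{WG}
n=p_1^k+\cdots+p_s^k
\end{equation}
with primes $p_1,\ldots,p_s$. Hua proved that $H(k)\leqslant 2^k+1$, and later that $H(k)\leqslant (4+o(1))k\log k$ (see \cite{Hua}).

For $k\geqslant 4$, the improvements upon Hua's first bound rest on Davenport's method of diminishing ranges \cite{Davenport}, as refined by Thanigasalam \cite{Than} and Vaughan \cite{V86}. Thanigasalam obtained $H(6)\leqslant 33$ and $H(7)\leqslant 47$. Kawada and Wooley \cite{KaW} proved $H(4)\leqslant 14$ and $H(5)\leqslant 21$, and Kumchev \cite{Kumchev} proved $H(7)\leqslant 46$. Zhao \cite{Zhao} showed that $H(4)\leqslant 13$ and $H(6)\leqslant 32$. Kumchev and Wooley \cite{KW} treated all $k\geqslant 7$ by means of the theorem of Bourgain, Demeter and Guth \cite{BDG} on Vinogradov's mean value. For recent progress on Waring's problem with variables that are not required to be prime, see Chow and Dietmann \cite{CD} and Davidson \cite{Davidson}. To our knowledge, the best published bounds for $6\leqslant k\leqslant 10$ are the following.

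\begin{theorem}[Zhao \cite{Zhao}, Kumchev--Wooley \cite{KW}]\label{known}
One has
\[H(6)\leqslant 32,\quad H(7)\leqslant 45,\quad H(8)\leqslant 57,\quad H(9)\leqslant 69,\quad H(10)\leqslant 81.\]
\end{theorem}

Our main result improves each of them.

\begin{theorem}\label{Main}
One has
\[H(6)\leqslant 31,\quad H(7)\leqslant 41,\quad H(8)\leqslant 51,\quad H(9)\leqslant 61,\quad H(10)\leqslant 73.\]
In particular, every large integer $n\equiv 31\pmod{504}$ is a sum of $31$ sixth powers of primes, and every large odd integer is a sum of $41$ seventh powers of primes.
\end{theorem}

These are upper bounds only, and the true values of $H(k)$ remain unknown.

Theorem \ref{Main} comes from a new mean value estimate. To state it, we fix $k\geqslant 6$ and write
\[u=k(k-1),\qquad v=k(k+1).\]
Let $\T=\mathbb{R}/\mathbb{Z}$ and $e(x)=e^{2\pi ix}$, and let $|E|$ be the Lebesgue measure of $E\subseteq\T$. We use the normalized Weyl sum
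\[f(\alpha;P)=\frac1P\sum_{P<x\leqslant 2P}e(\alpha x^k).\]
By a \emph{system of length $t$} we mean a tuple $\blam=(\lambda_1,\ldots,\lambda_t)$ with $\lambda_1=1$ and $(1-1/k)\lambda_j\leqslant\lambda_{j+1}\leqslant\lambda_j$ for $1\leqslant j<t$. We put
\[G_{\blam}(\alpha;P)=\prod_{j=1}^tf(\alpha;P^{\lambda_j}).\]

\begin{proposition}[Mean value estimate]\label{propmean}
Let $(k,t,w)$ be one of the triples
\[(6,13,2),\quad (7,18,2),\quad (8,21,4),\quad (9,25,5),\quad (10,31,5).\]
Then there exist a system $\blam$ of length $t$ with $\lambda_2<1$ and a number $\Delta^\ast<\frac1{3u}$ such that
\[\int_{\T}|f(\alpha;P)|^{2w}|G_{\blam}(\alpha;P)|^2d\alpha\ll P^{-k+\eps}\big(1+P^{\Delta^\ast}\big).\]
\end{proposition}

Davenport's method builds a system by adding one variable at a time, each larger than the previous ones. The new variable is differenced, which produces a Weyl sum of degree $k-1$. If this sum saves a factor $P^{\tau}$, then the ratio of the two largest exponents may be taken to be $(k-1+\tau)/k$. In the upper part of the system used in \cite{KW}, $\tau$ is the exponent in the pointwise bound for Weyl sums, which is $1/30$ when $k=7$. However, a Weyl sum can be as large as the pointwise bound permits only on a very small set. One can therefore save more, provided that $|G_{\blam}|^2$ has little mass on small sets. This leads to the following definition.

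\begin{definition}\label{deftype}
A system $\blam$ has type $(\Delta,\gamma,\eta)$ if
\begin{equation}\label{type}
P^k\int_E|G_{\blam}(\alpha;P)|^2d\alpha\ll P^{\eps}\Big(1+P^{\Delta}\min\big\{1,\,(P^{k-\gamma}|E|)^{\eta}\big\}\Big)
\end{equation}
uniformly for all measurable sets $E\subseteq\T$.
\end{definition}

The use of moments of the differenced sum in Davenport's method goes back to \cite{Than} and \cite{V86}. Our key step shows that the restricted estimate \eqref{type} survives the addition of a variable, so that the sharp moments coming from \cite{BDG} can be used at every stage of the iteration.

\begin{proposition}[Iteration of the restricted estimate]\label{propstep}
Let $\blam$ be a system of length $t$ and type $(\Delta,\gamma,\eta)$, where $0\leqslant\gamma\leqslant k-1$ and $1/u\leqslant\eta\leqslant1$. Let $\delta=1$ if $t\geqslant k/2+1$, and $\delta=0$ otherwise. Put
\begin{equation}\label{deftau}
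\tau=\frac{(k-1)\gamma+k\delta}{k(u+1)-\gamma},\qquad \theta=\frac{k-1+\tau}{k}.
\end{equation}
Then $\theta<1$, and $\blam'=(1,\theta\lambda_1,\ldots,\theta\lambda_t)$ is a system of type $(\Delta',\gamma',\eta')$, where
\begin{equation}\label{recursion}
\Delta'=\theta\Delta-\tau,\qquad \gamma'=\frac{uv\tau}{v-2}-\delta,\qquad \eta'=\frac{v-2}{v}\cdot\frac{u\eta-1}{u-1}.
\end{equation}
Moreover, $0\leqslant\gamma'\leqslant k-1$.
\end{proposition}

Throughout, $P$ is sufficiently large, $p$ is a prime, and $\|x\|$ is the distance from $x$ to the nearest integer. Statements involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $k$, $\eps$, $w$ and the system under consideration.

\section{Proof of Theorem \ref{Main} assuming Proposition \ref{propmean}}

This deduction is standard. We define
\[\mathfrak{K}_d(Q;P)=\big\{\alpha\in\T:\ |q\alpha-a|\leqslant QP^{-d}\ \text{ for some integers $a$ and $1\leqslant q\leqslant Q$}\big\}.\]
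In this definition one may always take $(a,q)=1$. We quote three results.

\begin{lemma}[Lemma 2.2 \cite{KW}]\label{lemmaKW}
Let $k\geqslant 6$. If $\alpha\notin\mathfrak{K}_k(P^{1/5};P)$, then
\[\sum_{P<p\leqslant 2P}e(\alpha p^k)\ll P^{1-\frac1{3u}+\eps}.\]
\end{lemma}

\begin{lemma}[Theorem 1.1 \cite{Ren}]\label{lemmaRen}
Let $\alpha=a/q+\beta$ with $(a,q)=1$, and let $Z=q(1+P^k|\beta|)$. There is a constant $C=C(k)$ such that
\[\sum_{P<x\leqslant 2P}\Lambda(x)e(\alpha x^k)\ll q^{\eps}(\log P)^{C}\big(P^{1/2}Z^{1/2}+P^{4/5}+PZ^{-1/2}\big),\]
where $\Lambda$ is the von Mangoldt function.
\end{lemma}

Let
\[S^\ast(q,a)=\sum_{\substack{1\leqslant r\leqslant q\\(r,q)=1}}e\Big(\frac{ar^k}{q}\Big),\qquad
\mathfrak{S}_s(n)=\sum_{q=1}^{\infty}\sum_{\substack{1\leqslant a\leqslant q\\(a,q)=1}}\Big(\frac{S^\ast(q,a)}{\phi(q)}\Big)^se\Big(-\frac{an}{q}\Big).\]

\begin{lemma}[Chapter 8 \cite{Hua}]\label{lemmaHua}
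One has $S^\ast(q,a)\ll q^{1/2+\eps}$ for $(a,q)=1$. If $s\geqslant 3k+1$ and $n\equiv s\pmod{K(k)}$, then $\mathfrak{S}_s(n)\gg1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main} assuming Proposition \ref{propmean}]
Take $t$, $w$, $\blam$ and $\Delta^\ast$ from Proposition \ref{propmean}, and put $s=2(t+w)+1$. Thus $s=31,41,51,61,73$ for $k=6,7,8,9,10$ respectively. Let $n\equiv s\pmod{K(k)}$ be large. Put $m=2w+3$, define $P$ by $n=m(3P/2)^k$, and write $L=\log P$. Let
\[g_0(\alpha)=\frac{L}{P}\sum_{P<p\leqslant 2P}e(\alpha p^k),\qquad
g_j(\alpha)=P^{-\lambda_j}\sum_{P^{\lambda_j}<p\leqslant 2P^{\lambda_j}}(\log p)e(\alpha p^k)\quad(1\leqslant j\leqslant t).\]
All these sums are $O(1)$. Put $\mathcal{G}=g_0\,g_1^{2w}\prod_{j=1}^tg_j^2$. By orthogonality, \eqref{WG} is soluble if
\begin{equation}\label{goal}
\int_{\T}\mathcal{G}(\alpha)e(-\alpha n)d\alpha\gg P^{-k}.
\end{equation}

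Let $\mathfrak{K}=\mathfrak{K}_k(P^{1/5};P)$. On considering the underlying Diophantine equation, we have
\[\int_\T|g_1|^{2w}\prod_{j=1}^t|g_j|^2d\alpha\ll L^{s}\int_\T|f(\alpha;P)|^{2w}|G_{\blam}(\alpha;P)|^2d\alpha.\]
Hence Lemma \ref{lemmaKW} and Proposition \ref{propmean} give
\begin{equation}\label{minor}
\int_{\T\setminus\mathfrak{K}}|\mathcal{G}(\alpha)|d\alpha\ll P^{-k-\frac1{3u}+\eps}\big(1+P^{\Delta^\ast}\big)=o(P^{-k}).
\end{equation}

Let $B$ be a large constant, and let $\mathfrak{P}\subseteq\mathfrak{K}$ be the union of the disjoint arcs $|\alpha-a/q|\leqslant L^BP^{-k}$ with $q\leqslant L^B$ and $(a,q)=1$. If $\alpha=a/q+\beta\in\mathfrak{K}\setminus\mathfrak{P}$, then $L^B<Z\leqslant 2P^{1/5}$. Lemma \ref{lemmaRen} yields $g_1(\alpha)\ll q^{\eps}L^CZ^{-1/2}$, the contribution of the prime powers being negligible. Since $w\geqslant2$, we have $\mathcal{G}\ll|g_1|^6\ll L^{6C-B/4}q^{1/2}Z^{-11/4}$. Taking $B>24C$, we obtain
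\begin{equation}\label{prune}
\int_{\mathfrak{K}\setminus\mathfrak{P}}|\mathcal{G}(\alpha)|d\alpha\ll L^{6C-B/4}P^{-k}\sum_{q\geqslant1}q^{-5/4}=o(P^{-k}).
\end{equation}

For $\alpha=a/q+\xi P^{-k}\in\mathfrak{P}$, the Siegel--Walfisz theorem and partial summation give
\[g_j(\alpha)=\frac{S^\ast(q,a)}{\phi(q)}I_j(\xi)+O\big(\exp(-L^{1/3})\big)\qquad(0\leqslant j\leqslant t),\]
where
\[I_0(\xi)=\int_1^2\frac{L\,e(\xi x^k)}{L+\log x}dx,\qquad I_j(\xi)=\int_1^2e\big(\xi P^{k(\lambda_j-1)}x^k\big)dx\quad(1\leqslant j\leqslant t).\]
Here $I_0(\xi),I_1(\xi)\ll(1+|\xi|)^{-1}$. For fixed $\xi$ and $P\to\infty$, we have $I_0(\xi)\to I_1(\xi)$, and $I_j(\xi)\to1$ for $j\geqslant 2$. By Lemma \ref{lemmaHua} and dominated convergence,
\begin{equation}\label{major}
\int_{\mathfrak{P}}\mathcal{G}(\alpha)e(-\alpha n)d\alpha=\big(\mathfrak{S}_s(n)\mathfrak{J}+o(1)\big)P^{-k},\qquad
\mathfrak{J}=\int_{-\infty}^{\infty}I_1(\xi)^me\big(-m(3/2)^k\xi\big)d\xi.
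\end{equation}
The function $I_1$ is the Fourier transform of a probability density which is positive on $(1,2^k)$. The number $\mathfrak{J}$ is the value of the $m$-fold convolution of this density at $m(3/2)^k$, so $\mathfrak{J}>0$. Since $s\geqslant 3k+1$, \eqref{goal} follows from \eqref{minor}, \eqref{prune}, \eqref{major} and Lemma \ref{lemmaHua}.
\end{proof}

\section{Weyl sums on average}

The purpose of this section is to prove Lemma \ref{lemmamoment}, which supplies the moments used in the iteration. For an integer $h$ with $1\leqslant h\leqslant P$, let
\[\psi_h(x)=\frac{(x+h)^k-x^k}{h},\qquad\text{and let}\qquad\psi_0(x)=x^k.\]
These polynomials have integer coefficients. We write $d$ for the degree of $\psi_h$ and $b$ for its leading coefficient. Thus $(d,b)=(k,1)$ if $h=0$, and $(d,b)=(k-1,k)$ otherwise. In both cases $d\geqslant5$. Put
\[\ell=d(d+1),\qquad c=(4k^23^k)^{-1}.\]
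On $[P,2P]$ the derivative $\psi_h'$ is increasing, and
\begin{equation}\label{derivative}
P^{d-1}\leqslant\psi_h'(x)\leqslant\frac{P^{d-1}}{4c}.
\end{equation}
We define
\[T_h(\alpha)=\frac1P\max_{I}\Big|\sum_{x\in I}e(\alpha\psi_h(x))\Big|,\qquad
M_d(\alpha)=\frac1P\sup_{I,\,\varphi}\Big|\sum_{x\in I}e(\varphi(x))\Big|,\]
where $I$ runs over the subintervals of $(P,2P]$, and $\varphi$ runs over all real polynomials of the form $\alpha x^d+\alpha_{d-1}x^{d-1}+\cdots+\alpha_0$. Both functions are continuous on $\T$, and
\[|f(\alpha;P)|\leqslant T_0(\alpha),\qquad T_h(\alpha)\leqslant M_d(b\alpha)\ll1.\]

The next lemma is a maximal form of Wooley's minor arc estimate \cite[Theorem 2.1]{W12}, and it is proved by Vinogradov's device of shifting the variable. For a related use of this device, see \cite{CMYZ}.

\begin{lemma}\label{lemmashift}
Let $\mathfrak{n}$ be the set of $\alpha\in\T$ such that $\|dy\alpha\|\geqslant cP^{1-d}$ for all integers $1\leqslant y\leqslant P$. Then
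\[\int_\T M_d(\alpha)^{\ell}d\alpha\ll P^{-d+\eps},\qquad \int_{\mathfrak{n}}M_d(\alpha)^{\ell}d\alpha\ll P^{-d-1+\eps}.\]
\end{lemma}

\begin{proof}
For $\mathbf{a}\in\T^d$, let $S(\mathbf{a})=\sum_{1\leqslant x\leqslant 3P}e(a_1x+\cdots+a_dx^d)$. By \cite[Theorem 1.1]{BDG},
\[\int_{\T^d}|S(\mathbf{a})|^{\ell}d\mathbf{a}\ll P^{\ell/2+\eps}.\]
Call a family $\Gamma$ of points of $\T^d$ separated if any two of its members $\mathbf{a},\mathbf{a}'$ satisfy $\|a_j-a_j'\|\geqslant cP^{-j}$ for some $j$. The frequencies of $S^{\ell/2}$ in the $j$-th coordinate are $O(P^j)$. So the $d$-dimensional large sieve \cite[Lemma 5.3]{Vbook} shows that for a separated family,
\begin{equation}\label{largesieve}
\sum_{\mathbf{a}\in\Gamma}|S(\mathbf{a})|^{\ell}\ll P^{1+2+\cdots+d}\int_{\T^d}|S(\mathbf{a})|^{\ell}d\mathbf{a}\ll P^{\ell+\eps}.
\end{equation}

Let $\mathcal{A}\subseteq\T$ be a set whose points have mutual distance at least $P^{-d}$. For each $\alpha\in\mathcal{A}$ choose $I$ and $\varphi$ attaining at least half of the supremum in $M_d(\alpha)$. For an integer $1\leqslant y\leqslant P$, we have
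\[\sum_{x\in I}e(\varphi(x))=\int_\T\Big(\sum_{1\leqslant x\leqslant 3P}e(\varphi(x-y)+\xi x)\Big)\Big(\sum_{z\in I+y}e(-\xi z)\Big)d\xi.\]
The last sum has $L^1$ norm $O(\log P)$. Hence there is a $\xi$ such that the vector $\mathbf{a}(\alpha,y)$ of non-constant coefficients of $\varphi(x-y)+\xi x$ satisfies
\[|S(\mathbf{a}(\alpha,y))|\gg\frac{PM_d(\alpha)}{\log P}.\]
The last two coordinates of this vector are $a_d=\alpha$ and $a_{d-1}=\alpha_{d-1}-dy\alpha$, where $\alpha_{d-1}$ does not depend on $y$. Thus the family $\{\mathbf{a}(\alpha,1):\alpha\in\mathcal{A}\}$ is separated. If $\mathcal{A}\subseteq\mathfrak{n}$, then the whole family $\{\mathbf{a}(\alpha,y):\alpha\in\mathcal{A},\ 1\leqslant y\leqslant P\}$ is separated. By \eqref{largesieve}, the sum $\sum_{\alpha\in\mathcal{A}}M_d(\alpha)^{\ell}$ is $O(P^{\eps})$ in general, and it is $O(P^{-1+\eps})$ if $\mathcal{A}\subseteq\mathfrak{n}$.

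Now divide $\T$ into $2\lfloor P^d/2\rfloor$ equal arcs, and treat the even and the odd arcs separately. In each arc we choose a point of the range of integration, if there is one, at which $M_d$ is at least half of its supremum over such points. Both estimates follow.
\end{proof}

Outside $\mathfrak{n}$ we use a pointwise bound of a familiar kind.

\begin{lemma}\label{lemmapoint}
Let $\alpha=a/q+\beta$ with $(a,q)=1$, $1\leqslant q\leqslant k^2P$ and $q|\beta|\leqslant cP^{1-d}$. Then, uniformly for $0\leqslant h\leqslant P$,
\[T_h(\alpha)\ll\frac{P^{\eps}q^{-1/d}}{1+P^d|\beta|}.\]
\end{lemma}

\begin{proof}
By Fourier expansion modulo $q$,
\[\sum_{x\in I}e(\alpha\psi_h(x))=\frac1q\sum_{-q/2<j\leqslant q/2}\ \sum_{r=1}^qe\Big(\frac{a\psi_h(r)+jr}{q}\Big)\sum_{x\in I}e\Big(\beta\psi_h(x)-\frac{jx}{q}\Big).\]
Since $(q,ab)\leqslant k$, Hua's estimate \cite[Theorem 7.1]{Vbook} shows that the sum over $r$ is $O(q^{1-1/d+\eps})$. By \eqref{derivative}, the function $\beta\psi_h'$ is monotone, and $|\beta|P^{d-1}\leqslant|\beta\psi_h'|\leqslant\frac1{4q}$. By the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}, the sum over $x$ is $O(q/|j|)$ if $j\neq0$, and it is $O(P(1+P^d|\beta|)^{-1})$ if $j=0$. Therefore
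\[T_h(\alpha)\ll q^{-1/d+\eps}\Big(\frac1{1+P^d|\beta|}+\frac{q\log 2q}{P}\Big).\]
The lemma follows, because $q(1+P^d|\beta|)\ll P$.
\end{proof}

\begin{lemma}\label{lemmamoment}
Uniformly for $0\leqslant h\leqslant P$, we have
\[\int_\T T_h(\alpha)^{\ell}d\alpha\ll P^{-d+\eps},\qquad\int_{\T\setminus\mathfrak{K}_d(P^{1/4};P)}T_h(\alpha)^{\ell}d\alpha\ll P^{-d-1+\eps}.\]
Here $(d,\ell)=(k,v)$ if $h=0$, and $(d,\ell)=(k-1,u)$ if $h\geqslant1$.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto b\alpha$ preserves the measure on $\T$. So Lemma \ref{lemmashift} gives the first estimate. It also shows that the $\alpha$ with $b\alpha\in\mathfrak{n}$ contribute $O(P^{-d-1+\eps})$ to the second integral.

Suppose that $b\alpha\notin\mathfrak{n}$. Since $bd\leqslant k^2$, we can write $\alpha=a/q+\beta$ as in Lemma \ref{lemmapoint}. If moreover $\alpha\notin\mathfrak{K}_d(P^{1/4};P)$, then $Z=q(1+P^d|\beta|)>P^{1/4}$. Since $d\geqslant5$,
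\[T_h(\alpha)^{\ell}\ll P^{\eps}Z^{-d-1}\leqslant P^{-1+\eps}Z^{-2}.\]
These $\alpha$ contribute
\[\ll P^{-1+\eps}\sum_{q\leqslant k^2P}\frac1q\int_{-\infty}^{\infty}\frac{d\beta}{(1+P^d|\beta|)^2}\ll P^{-d-1+2\eps}.\qedhere\]
\end{proof}

\section{The contribution from integration over $\mathfrak{M}$}

From now on, the \emph{major arcs} are
\[\mathfrak{M}(P)=\mathfrak{K}_k(P^{1/2};P).\]
The case $h=0$ of Lemma \ref{lemmamoment} implies that
\begin{equation}\label{fmoment}
\int_\T|f(\alpha;P)|^vd\alpha\ll P^{-k+\eps},\qquad\int_{\T\setminus\mathfrak{M}(P)}|f(\alpha;P)|^vd\alpha\ll P^{-k-1+\eps}.
\end{equation}

\begin{lemma}[Major arcs]\label{lemmamajor}
Let $\blam$ be a system of length $t\geqslant k/2+1$. Then
\[\int_{\mathfrak{M}(P)}|G_{\blam}(\alpha;P)|^2d\alpha\ll P^{-k+\eps}.\]
\end{lemma}

\begin{proof}
Let $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leqslant P^{1/2}$ and $q|\beta|\leqslant P^{1/2-k}$. For $k\geqslant 6$ we have $\lceil k/2\rceil\leqslant\frac23(k-1)$. Thus, for $2\leqslant j\leqslant\lceil k/2\rceil+1$,
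\[\lambda_j\geqslant(1-1/k)^{\lceil k/2\rceil}\geqslant\exp(-2/3)>1/2.\]
For these $j$ we may apply Lemma \ref{lemmapoint} with $h=0$ and with $P^{\lambda_j}$ in place of $P$, and we get $f(\alpha;P^{\lambda_j})\ll P^{\eps}q^{-1/k}$. Hence
\[|G_{\blam}(\alpha;P)|^2\ll P^{\eps}q^{-1}|f(\alpha;P)|^2.\]
We now drop the condition $(a,q)=1$, expand the square, and use the bound for the divisor function. This gives
\begin{align*}
\sum_{q\leqslant P^{1/2}}\frac1q\sum_{a=1}^q\int_{|\beta|\leqslant P^{1/2-k}}\Big|f\Big(\frac aq+\beta;P\Big)\Big|^2d\beta
&\ll P^{-2}\sum_{q\leqslant P^{1/2}}\Big(P^{3/2-k}+\sum_{\substack{P<x<y\leqslant 2P\\ q\mid y^k-x^k}}\frac1{y^k-x^k}\Big)\\
&\ll P^{-k}+P^{-1-k+\eps}\sum_{P<x<y\leqslant 2P}\frac1{y-x}.
\end{align*}
The last sum is $O(P\log P)$, and the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{propstep}}

We begin with the parameters. By \eqref{deftau},
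\begin{equation}\label{balance}
(u+1)\tau=\theta\gamma+\delta.
\end{equation}
Since $0\leqslant\gamma\leqslant k-1$ and $k\geqslant6$, we have
\[0\leqslant\tau\leqslant\frac{k^2-k+1}{k^3-k^2+1}<\frac2{11}.\]
In particular $1-1/k\leqslant\theta<1$, so $\blam'$ is a system. Moreover $\theta\geqslant(5+\tau)/6$, and therefore
\begin{equation}\label{room}
\frac14+\tau<\frac{\theta}{2}.
\end{equation}
Put $R=\frac{uv}{(u+1)(v-2)}$, so that $1\leqslant R\leqslant1+\frac2{v-2}$. By \eqref{recursion} and \eqref{balance},
\begin{equation}\label{gammaprime}
\gamma'=R(\theta\gamma+\delta)-\delta,\qquad\Big(1-\frac2v\Big)\gamma'=\theta\gamma-\tau+\frac{2\delta}{v}.
\end{equation}
The first identity shows that $\gamma'\geqslant0$, and that
\[\gamma'\leqslant\theta(k-1)+\frac{2k}{v-2}\leqslant k-1-\frac9{11}\cdot\frac56+\frac3{10}<k-1.\]

It remains to prove \eqref{type} for $\blam'$. We write
\[Y=P^{\theta},\qquad U=P^{\tau},\qquad f(\alpha)=f(\alpha;P),\qquad G(\alpha)=G_{\blam}(\alpha;Y).\]
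Then $Y^k=UP^{k-1}$ and $G_{\blam'}(\alpha;P)=f(\alpha)G(\alpha)$. Let $E\subseteq\T$ be measurable. If $\delta=1$, then Lemma \ref{lemmamajor} for $\blam'$ shows that $E\cap\mathfrak{M}(P)$ makes an acceptable contribution. So we may assume that
\begin{equation}\label{Eminor}
E\cap\mathfrak{M}(P)=\emptyset\quad\text{if }\delta=1.
\end{equation}
Put
\[\kappa=\frac{u\eta-1}{u-1}\in[0,1],\qquad\rho=\big(P^{k-\gamma'}|E|\big)^{1-2/v}.\]
In view of \eqref{recursion}, our task is to show that
\begin{equation}\label{task}
P^k\int_E|f(\alpha)G(\alpha)|^2d\alpha\ll P^{\eps}\big(1+Y^{\Delta}U^{-1}\min\{1,\rho^{\kappa}\}\big).
\end{equation}

Let $N=\lceil t(2Y)^k\rceil$, so that the frequencies of $G$ lie in $[1,N]$. We introduce the Fej\'er kernel
\[F(\beta)=\frac1N\Big|\sum_{j=0}^{N-1}e(j\beta)\Big|^2=\sum_{|j|<N}\Big(1-\frac{|j|}{N}\Big)e(j\beta),\]
and the non-negative weight
\[W=\frac PU\,F*\big(1_E|f|^2\big).\]

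\begin{lemma}\label{lemmasmooth}
We have
\[P^k\int_E|f(\alpha)G(\alpha)|^2d\alpha\leqslant 2Y^k\int_\T W(\alpha)|G(\alpha)|^2d\alpha.\]
\end{lemma}

\begin{proof}
Fix $\alpha$. As a trigonometric polynomial in $\beta$, the function $G(\alpha-\beta)\sum_{j=0}^{N-1}e(j\beta)$ has at most $2N$ frequencies. Its value at $\beta=0$ is $NG(\alpha)$. By Cauchy's inequality and Parseval's identity,
\[N^2|G(\alpha)|^2\leqslant 2N^2\int_\T|G(\alpha-\beta)|^2F(\beta)d\beta.\]
Thus $|G|^2\leqslant2F*|G|^2$. Since $F$ is even and $P^k=Y^kP/U$, the lemma follows.
\end{proof}

We need two bounds for $W$. The first comes from differencing and does not depend on $E$. The second records the size of $E$. Let $\mathfrak{N}=\mathfrak{M}(Y)$ if $\delta=1$, and let $\mathfrak{N}=\emptyset$ if $\delta=0$.

\begin{lemma}\label{lemmaW}
We have $W(\alpha)\ll1$ for all $\alpha$, and
\begin{align}
Y^{k-\gamma}\int_{\T\setminus\mathfrak{N}}\max\big\{UW(\alpha)-2,\,0\big\}^ud\alpha&\ll P^{\eps},\label{Whigh}\\
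Y^{k-\gamma}\int_\T UW(\alpha)d\alpha&\ll P^{\eps}\rho.\label{Wlow}
\end{align}
\end{lemma}

\begin{proof}
Since $F\geqslant0$, we have
\[UW(\alpha)\leqslant P\,\big(F*|f|^2\big)(\alpha)=\frac1P\sum_{P<x,y\leqslant2P}\max\Big\{1-\frac{|y^k-x^k|}{N},\,0\Big\}e\big(\alpha(y^k-x^k)\big).\]
The terms with $x=y$ contribute at most $2$. A term with $y=x+h$ and $h\geqslant1$ vanishes unless $h\leqslant U_1$, where $U_1=NP^{1-k}\asymp U$. For fixed $h$, its phase is $h\alpha\psi_h(x)$, and its weight lies in $[0,1]$ and is non-increasing in $x$. By partial summation,
\begin{equation}\label{Wpoint}
UW(\alpha)\leqslant2+2\sum_{1\leqslant h\leqslant U_1}T_h(h\alpha).
\end{equation}
In particular, $W(\alpha)\ll1$.

Suppose that $1\leqslant h\leqslant U_1$ and $h\alpha\in\mathfrak{K}_{k-1}(P^{1/4};P)$. Then there are integers $a$ and $q\geqslant1$ with
\[qh\leqslant P^{1/4}U_1,\qquad|qh\alpha-a|\leqslant P^{1/4}P^{1-k}=P^{1/4}UY^{-k}.\]
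By \eqref{room}, this implies $\alpha\in\mathfrak{M}(Y)$. The map $\alpha\mapsto h\alpha$ preserves measure, so for both values of $\delta$ Lemma \ref{lemmamoment} gives
\[\int_{\T\setminus\mathfrak{N}}T_h(h\alpha)^ud\alpha\ll P^{1-k-\delta+\eps}=UY^{-k}P^{-\delta+\eps}.\]
By \eqref{Wpoint} and H\"older's inequality, the left side of \eqref{Whigh} is $O(U^{u+1}Y^{-\gamma}P^{-\delta+\eps})$. This is $O(P^{\eps})$ by \eqref{balance}.

Finally, $\int_\T F(\beta)d\beta=1$. So by H\"older's inequality, \eqref{fmoment} and \eqref{Eminor},
\begin{align*}
Y^{k-\gamma}\int_\T UW(\alpha)d\alpha&=UY^{-\gamma}P^k\int_E|f(\alpha)|^2d\alpha\\
&\ll UY^{-\gamma}P^k|E|^{1-2/v}P^{-2(k+\delta)/v+\eps}
=\big(P^k|E|\big)^{1-2/v}P^{\tau-\theta\gamma-2\delta/v+\eps}.
\end{align*}
Now \eqref{Wlow} follows from the second identity in \eqref{gammaprime}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propstep}]
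By Lemma \ref{lemmasmooth}, it suffices to bound $Y^k\int_\T W|G|^2d\alpha$ by the right side of \eqref{task}. The set on which $W\leqslant Y^{-k}$ contributes $O(1)$. The set $\mathfrak{N}$ contributes $O(P^{\eps})$, by the bound $W\ll1$ and Lemma \ref{lemmamajor}. The rest of $\T$ is covered by $O(\log P)$ sets
\[E_\omega=\{\alpha\in\T\setminus\mathfrak{N}:\ \omega<UW(\alpha)\leqslant2\omega\},\qquad 0<\omega\ll U.\]
Fix one of them with positive measure, and put $z=Y^{k-\gamma}|E_\omega|$. Since $\blam$ has type $(\Delta,\gamma,\eta)$,
\[Y^k\int_{E_\omega}W|G|^2d\alpha\ll P^{\eps}\big(1+Y^{\Delta}U^{-1}\omega\min\{1,z^{\eta}\}\big).\]
Hence \eqref{task} will follow once we show that
\begin{equation}\label{final}
\omega\min\{1,z^{\eta}\}\ll P^{\eps}\min\{1,\rho^{\kappa}\}.
\end{equation}

If $\omega\geqslant4$, then \eqref{Whigh} gives $\omega^uz\ll P^{\eps}$. Together with \eqref{Wlow}, this shows that in all cases
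\begin{equation}\label{twobounds}
\omega\ll P^{\eps}\max\{1,z^{-1/u}\},\qquad\omega z\ll P^{\eps}\rho.
\end{equation}
If $z\geqslant1$, then \eqref{twobounds} gives $\omega\ll P^{\eps}\min\{1,\rho\}$. This implies \eqref{final}, because $0\leqslant\kappa\leqslant1$. Suppose that $z<1$. Since $\eta\geqslant1/u$, we have $\omega z^{\eta}\leqslant\omega z^{1/u}\ll P^{\eps}$. Since $\eta=\kappa+(1-\kappa)/u$, we also have
\[\omega z^{\eta}=(\omega z)^{\kappa}\big(\omega z^{1/u}\big)^{1-\kappa}\ll P^{\eps}\rho^{\kappa}.\]
This proves \eqref{final}, and with it the proposition.
\end{proof}

\section{Proof of Proposition \ref{propmean}}

The first lemma starts the iteration, and the second one ends it.

\begin{lemma}\label{lemmastart}
The system $(1,1)$ has type $(k-2,\,k-1,\,1/2)$.
\end{lemma}

\begin{proof}
By Hua's lemma \cite[Lemma 2.5]{Vbook},
\[\int_\T|f(\alpha;P)|^4d\alpha\ll P^{-2+\eps},\qquad\int_\T|f(\alpha;P)|^8d\alpha\ll P^{-3+\eps}.\]
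Applying the first bound directly and the second one after Cauchy's inequality, we get
\[P^k\int_E|f(\alpha;P)|^4d\alpha\ll P^{k-2+\eps}\min\big\{1,(P|E|)^{1/2}\big\}.\qedhere\]
\end{proof}

\begin{lemma}\label{lemmaend}
Let $\blam$ be a system of length $t\geqslant k/2+1$ and type $(\Delta,\gamma,\eta)$, where $\eta\geqslant0$. Let $w$ be a positive integer, and put
\begin{equation}\label{Deltastar}
\Delta^\ast=\Delta-(\gamma+1)\min\Big\{\eta,\frac{2w}{v}\Big\}.
\end{equation}
Then
\[P^k\int_\T|f(\alpha;P)|^{2w}|G_{\blam}(\alpha;P)|^2d\alpha\ll P^{\eps}\big(1+P^{\Delta^\ast}\big).\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemmamajor}, the set $\mathfrak{M}(P)$ contributes $O(P^{\eps})$. The set on which $|f(\alpha;P)|\leqslant P^{-k}$ contributes $O(1)$. The rest of $\T$ is covered by $O(\log P)$ sets
\[E_r=\{\alpha\in\T\setminus\mathfrak{M}(P):\ r<|f(\alpha;P)|\leqslant2r\},\qquad 0<r\ll1.\]
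By \eqref{fmoment}, $|E_r|\ll r^{-v}P^{-k-1+\eps}$. Put $\mu=\min\{\eta,2w/v\}$, and note that $\min\{1,z^{\eta}\}\leqslant z^{\mu}$ for all $z>0$. By \eqref{type}, the set $E_r$ contributes
\[\ll P^{\eps}r^{2w}\Big(1+P^{\Delta}\big(r^{-v}P^{-\gamma-1}\big)^{\mu}\Big)\ll P^{\eps}\big(1+P^{\Delta-\mu(\gamma+1)}\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmean}]
Let $(\Delta_2,\gamma_2,\eta_2)=(k-2,k-1,1/2)$. For $j\geqslant2$, let $(\Delta_{j+1},\gamma_{j+1},\eta_{j+1})$ be obtained from $(\Delta_j,\gamma_j,\eta_j)$ by \eqref{deftau} and \eqref{recursion}, where $\delta=1$ if $j\geqslant k/2+1$ and $\delta=0$ otherwise. This is an explicit recursion in rational numbers. Table \ref{tablefinal} gives the values at $j=t$, together with the number $\Delta^\ast$ obtained from them by \eqref{Deltastar}. Each entry is within $5\cdot10^{-5}$ of the exact value. As an aid to checking, Table \ref{tablesteps} lists the intermediate values for $k=6$ and $k=7$ to four decimal places.

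\begin{table}[ht]
\begin{tabular}{cccccccc}
\hline
$k$ & $t$ & $w$ & $\Delta_t$ & $\gamma_t$ & $\eta_t$ & $\Delta^\ast$ & $1/(3u)$\\
\hline
$6$ & $13$ & $2$ & $0.17748$ & $1.08730$ & $0.08876$ & $-0.00780$ & $0.01111$\\
$7$ & $18$ & $2$ & $0.10912$ & $0.84923$ & $0.06710$ & $-0.01497$ & $0.00794$\\
$8$ & $21$ & $4$ & $0.18750$ & $0.88184$ & $0.10528$ & $-0.01062$ & $0.00595$\\
$9$ & $25$ & $5$ & $0.20775$ & $0.83079$ & $0.12237$ & $\phantom{-}0.00432$ & $0.00463$\\
$10$ & $31$ & $5$ & $0.15064$ & $0.67426$ & $0.11620$ & $-0.00157$ & $0.00370$\\
\hline
\end{tabular}
\medskip
\caption{The end of the iteration.}\label{tablefinal}
\end{table}

\begin{table}[ht]
\begin{tabular}{c|cc|cc||c|cc|cc}
\hline
 & \multicolumn{2}{c|}{$k=6$} & \multicolumn{2}{c||}{$k=7$} & & \multicolumn{2}{c|}{$k=6$} & \multicolumn{2}{c}{$k=7$}\\
$j$ & $\Delta_j$ & $\gamma_j$ & $\Delta_j$ & $\gamma_j$ & $j$ & $\Delta_j$ & $\gamma_j$ & $\Delta_j$ & $\gamma_j$\\
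\hline
3 & 3.2873 & 4.3508 & 4.2508 & 5.3153 & 11 & 0.4260 & 1.4348 & 0.9522 & 1.9914\\
4 & 2.6853 & 3.7724 & 3.6012 & 4.6978 & 12 & 0.2887 & 1.2485 & 0.7615 & 1.7601\\
5 & 2.1623 & 3.2977 & 3.0406 & 4.1433 & 13 & 0.1775 & 1.0873 & 0.6004 & 1.5560\\
6 & 1.7232 & 2.8773 & 2.5455 & 3.6746 & 14 & & & 0.4647 & 1.3762\\
7 & 1.3567 & 2.5068 & 2.1197 & 3.2552 & 15 & & & 0.3508 & 1.2179\\
8 & 1.0524 & 2.1817 & 1.7548 & 2.8811 & 16 & & & 0.2554 & 1.0787\\
9 & 0.8011 & 1.8975 & 1.4430 & 2.5483 & 17 & & & 0.1756 & 0.9565\\
10 & 0.5947 & 1.6499 & 1.1776 & 2.2529 & 18 & & & 0.1091 & 0.8492\\
\hline
\end{tabular}
\medskip
\caption{The iteration for sixth and seventh powers.}\label{tablesteps}
\end{table}

The sequence $\eta_j$ is decreasing, and Table \ref{tablefinal} shows that $\eta_t>1/30\geqslant1/u$. Hence $1/u\leqslant\eta_j\leqslant1$ for $2\leqslant j\leqslant t$. The condition $0\leqslant\gamma_j\leqslant k-1$ holds for $j=2$, and it is preserved by Proposition \ref{propstep}. So we may start from Lemma \ref{lemmastart} and apply Proposition \ref{propstep} $t-2$ times. We obtain a system $\blam$ of length $t$ and type $(\Delta_t,\gamma_t,\eta_t)$ with $\lambda_2<1$. By Table \ref{tablefinal}, $\Delta^\ast<\frac1{3u}$ in each of the five cases. Now Proposition \ref{propmean} follows from Lemma \ref{lemmaend}, and the proof of Theorem \ref{Main} is complete.
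\end{proof}

\end{document}
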